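\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\begin{document}

\begin{center}
\large \bf Fano models of arbitrarily twisted fibre spaces
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}\vspace{0.5cm}

\begin{quote}
{\small Let $V/S$ be a fibre space whose base is birational to a Fano
variety. Suppose that the generic fibre is a non-singular
hypersurface, complete intersection or multiple projective space, of
dimension large compared with its degree and with $\dim S$. We prove
that $V$ is birational to a log terminal Fano variety, whatever the
twisting over the base and whatever the degenerate fibres. Over a
rational base, $V$ is also stably birational to a factorial terminal
Fano complete intersection. For cubic fibrations over the line a Fano
model exists in every relative dimension $\geqslant 3$. The
singularities of these models cannot be bounded.

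Bibliography: 26 items.}
\end{quote}\vspace{0.5cm}

\noindent 14E05, 14E08, 14J45

\section*{Introduction}

{\bf 0.1. Statement of the main results.} We work over ${\mathbb C}$.
A {\it Fano variety} is a normal projective variety with log terminal
singularities and ample anticanonical class.

A guiding principle of the theory of birational rigidity is that a
Fano fibre space which is sufficiently twisted over its base
remembers the base, and in particular has no Fano model. For fibres
of index 1, thresholds are computed in order to prove statements of
this kind; see \cite{Pu15} and, for multiple projective spaces,
\cite{Pu19}. Krylov \cite{Kr} and Koll\'ar \cite{Ko17} showed that
twisting can exclude even log terminal Fano models. We prove that the
opposite happens as soon as the dimension of the fibre is large
compared with its degree.

Let $V\to S$ be a surjective morphism of projective varieties. Set
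$m=\dim S\geqslant 1$ and $K={\mathbb C}(S)$. Assume that the generic
fibre is a weighted complete intersection
$$
X=\{F_1=\dots=F_c=0\}\subset{\mathbb P}_K(1^N,l_1,\dots,l_h),
$$
where $h\geqslant 0$, $l_i\geqslant 2$, $d_j=\deg F_j\geqslant 2$ and
$d_j\neq l_i$ for all $i,j$. Assume that $X$ is {\it quasi-smooth}:
the differentials $dF_j$ are linearly independent at every non-zero
common zero of the $F_j$ over $\overline K$. Set
$$
D=d_1+\dots+d_c.
$$
For $h=0$ these are the non-singular complete intersections. The
non-singular $d$-sheeted covers of ${\mathbb P}^M$ given by an
equation
\begin{equation}\label{cover}
\xi^d+A_1(x_*)\xi^{d-1}+\dots+A_d(x_*)=0
\end{equation}
in ${\mathbb P}(1^{M+1},l)$, $l\geqslant 2$, correspond to $h=c=1$,
$N=M+1$ and $D=dl$.\vspace{0.1cm}

{\bf Theorem 0.1.} {\it Assume that $S$ is birational to a Fano
variety and that
$$
N\geqslant h+4^{D+1}D^m.
$$

{\rm (i)} The variety $V$ is birational to a Fano variety.

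{\rm (ii)} If $S$ is rational, then $V$ is birational to a Fano
weighted complete intersection of codimension $c$ with class group
${\mathbb Z}$.

{\rm (iii)} If $S$ is rational, then for some $p$ the variety
$V\times{\mathbb P}^p$ is birational to a Fano complete intersection
of codimension $c$ in an ordinary projective space, which is
factorial and terminal and has Picard group
${\mathbb Z}$.}\vspace{0.1cm}

There is no condition of general position, and the bound does not
involve the degrees of the coefficients of the $F_j$. The claim (i)
can be iterated along towers of fibre spaces. A non-singular
projective variety whose dimension is large in terms of its degree is
a complete intersection \cite{Ha}. So the theorem covers every
non-singular generic fibre of given degree and sufficiently large
dimension in a projective space over $K$.

For general fibre spaces, and up to stable birational equivalence, a
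different construction replaces the exponential bound by a polynomial
one. We state it for the kind of fibre space considered in
\cite[Theorem 0.3]{Pu19}, now with fibres of higher
index.\vspace{0.1cm}

{\bf Theorem 0.2.} {\it Let $D=dl$ with $d\geqslant 2$,
$l\geqslant 1$, and assume that
$$
M+1\geqslant (m+1)(D+1)D^m.
$$
Then for every $a\geqslant m(D-1)$ a general divisor of bidegree
$(a,D)$ in ${\mathbb P}^m\times{\mathbb P}(1^{M+1},l)$ is stably
birational to a Fano variety.}\vspace{0.1cm}

For cubics the inequality that guarantees a rational section is
enough.\vspace{0.1cm}

{\bf Theorem 0.3.} {\it Assume that $S$ is birational to a Fano
variety and that the generic fibre of $V/S$ is a non-singular cubic
hypersurface in ${\mathbb P}_K^{n+1}$, where $n\geqslant 3$ and
$n+2>3^m$. Then $V$ is birational to a Fano variety. In particular,
this holds for every fibration into cubic threefolds over
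${\mathbb P}^1$ with non-singular generic fibre.}\vspace{0.1cm}

The twisting is transferred to the singularities of the model. The
next theorem shows that neither the singularities in the claims (i)
and (ii) of Theorem 0.1, nor the number $p$ in the claim (iii), can
be bounded independently of the twisting.\vspace{0.1cm}

{\bf Theorem 0.4.} {\it Fix $d\geqslant 5$, $r\geqslant 2$,
$n\geqslant 1$ and $\varepsilon>0$. For all sufficiently large $a$, a
very general divisor of bidegree $(a,d)$ in
${\mathbb P}^1\times{\mathbb P}^r$ is not stably birational to an
$\varepsilon$-log canonical Fano variety of dimension
$\leqslant n$.}\vspace{0.1cm}

These results fall short of deciding whether {\it every} rationally
connected variety is stably birational to a Fano variety. In
particular, we do not decide this for the fibre spaces of index 1 in
\cite{Pu19}. The examples in \cite{Kr,Ko17} show that some lower
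bound for $N$ is necessary in Theorem 0.1(i); we do not claim that
ours is optimal.\vspace{0.3cm}

{\bf 0.2. The conditions at infinity.} Theorems 0.1--0.3 come from
one criterion. Consider an affine $K$-scheme
$$
U=\{f_1=\dots=f_c=0\}\subset{\mathbb A}^n_K
$$
with coordinates $z_1,\dots,z_n$. We say that $U$ is {\it constant at
infinity} if the $z_i$ can be given positive integral weights $w_i$
such that the components $g_j$ of highest weight of the polynomials
$f_j$ satisfy two conditions.\vspace{0.1cm}

(C1) The polynomials $g_j$ have positive weight and their
coefficients lie in ${\mathbb C}$.\vspace{0.1cm}

(C2) The scheme
$Z=\{g_1=\dots=g_c=0\}\subset{\mathbb A}^n_{\mathbb C}$ has
codimension $c$, is normal and has rational
singularities.\vspace{0.1cm}

The terms of lower weight may have arbitrary coefficients in
$K$.\vspace{0.1cm}

{\bf Theorem 0.5.} {\it Assume that $S$ is birational to a Fano
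variety and that $U$ is constant at infinity. Then $U$ is integral,
and its function field is isomorphic over ${\mathbb C}$ to that of a
Fano variety $Y$. If $S$ is rational, then $Y$ can be taken to be a
weighted complete intersection of codimension $c$. If, in addition,
$\mathop{\rm codim}(\mathop{\rm Sing}Z\subset Z)\geqslant 4$, then
$\mathop{\rm Cl}Y={\mathbb Z}$.}\vspace{0.3cm}

{\bf 0.3. The structure of the paper and historical remarks.} In \S 1
we prove Theorem 0.5 and reduce Theorem 0.1 to the existence of a
normal form for the equations of the generic fibre. The normal form
is constructed in \S 2, where we also prove Theorem 0.3. Theorems 0.2
and 0.4 are proved in \S 3.

Cascini and Gongyo \cite{CG} asked whether every rationally connected
variety is birational to a variety of Fano type. The papers
\cite{Kr,Ko17} answer this in the negative by means of twisted fibre
spaces. In the positive direction, the closest earlier results known
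to us are those of Lin \cite{Lin} and Okada \cite{Ok}, who
constructed special birationally unbounded families of log terminal
Fano varieties. In Theorems 0.1 and 0.3 the fibre space is given in
advance and is arbitrary.

Several of the ideas used below are classical. Theorem 0.5 is a
version over a base of Pinkham's projective compactification of a
deformation of negative weight \cite{Pi}, combined with Elkik's
theorems \cite{El}. Linear subspaces along which the equations have a
general first derivative are used in proofs of unirationality
\cite{HMP}. For the general principle that forms of high rank
specialize to arbitrary forms in few variables, see \cite{KZ}. The
substitution of polynomials with undetermined coefficients in \S 3 is
that of Tsen and Lang \cite{La}, and the additional variables $Q_i$
introduced there are suggested by Ottem's description of Cox rings of
hypersurfaces in ${\mathbb P}^1\times{\mathbb P}^n$ \cite{Ot}.
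Degeneration to equations in disjoint sets of variables was used to
prove rationality of singularities in \cite{AA}. Theorem 0.4 is an
application of the method of \cite{NS,NO} and of the results of
\cite{Bi,Ho}.

\section{Proof of the main result}

In Subsection 1.1 we prove Theorem 0.5. In Subsection 1.2 we state
the normal form and deduce the claims (i) and (ii) of Theorem 0.1.
The claim (iii) is proved in Subsection 1.3.\vspace{0.3cm}

{\bf 1.1. Graded rings.} We use two theorems of Elkik \cite{El}. Let
${\cal X}\to B$ be a flat morphism of schemes of finite type over
${\mathbb C}$.\vspace{0.1cm}

(E1) The set of points of ${\cal X}$ at which the fibre has a
rational singularity is open.\vspace{0.1cm}

(E2) If the fibre has a rational singularity at a point and $B$ has a
rational singularity at its image, then ${\cal X}$ has a rational
singularity at that point.\vspace{0.1cm}

Here rational singularities are normal by definition, and smooth
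points are included. Gorenstein singularities are rational if and
only if they are canonical \cite[Corollary 5.24]{KM}.

By a {\it graded ring} we mean a finitely generated algebra
$R=\bigoplus_{i\geqslant 0}R_i$ with $R_0={\mathbb C}$. Set
$R_+=\bigoplus_{i>0}R_i$. The vertex of $\mathop{\rm Spec}R$ lies in
the closure of every ${\mathbb C}^*$-orbit. So an open
${\mathbb C}^*$-invariant property that holds at the vertex holds
everywhere.\vspace{0.1cm}

{\bf Lemma 1.1.} {\it Let $R$ be a Gorenstein graded ring with
rational singularities, let $z_1,\dots,z_n$ be variables of positive
degrees, and let
$$
A=R[z_1,\dots,z_n]/(\tilde f_1,\dots,\tilde f_c),
$$
where the $\tilde f_j$ are homogeneous of positive degrees. Assume
that their reductions $g_j$ modulo $R_+$ satisfy {\rm (C2)}. Then:

{\rm (i)} $A$ is flat over $R$ and is a normal Gorenstein domain with
canonical singularities;

{\rm (ii)} if $R$ is a polynomial ring and
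$\mathop{\rm codim}(\mathop{\rm Sing}Z\subset Z)\geqslant 4$, then
$A$ is factorial;

{\rm (iii)} if ${\mathbb C}^*$ acts freely on $\mathop{\rm Spec}R$
outside a closed set of codimension $\geqslant 2$, then
$Y=\mathop{\rm Proj}A$ is a Fano variety, and
$\mathop{\rm Cl}Y={\mathbb Z}$ when $A$ is factorial.}\vspace{0.1cm}

{\bf Proof.} (i) Every fibre of
$\mathop{\rm Spec}A\to\mathop{\rm Spec}R$ is given by $c$ polynomials
whose components of highest weight are the $g_j$. Hence every fibre
has dimension $n-c$. The morphism is therefore a relative complete
intersection, so it is flat and $A$ is Gorenstein. The fibre over the
vertex is $Z$. By (E2), $\mathop{\rm Spec}A$ has a rational
singularity at its vertex, and hence everywhere. Being normal and
connected, it is integral.

(ii) The set of points where the morphism is not smooth is closed and
${\mathbb C}^*$-invariant, so each of its components contains the
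vertex. Its intersection with $Z$ is $\mathop{\rm Sing}Z$, so its
dimension is at most $\dim R+\dim Z-4$. Thus $A$ is a complete
intersection, regular in codimension $\leqslant 3$. By Grothendieck's
theorem \cite[Expos\'e XI, 3.14]{SGA} its local ring at the vertex is
factorial. A normal graded ring has the same class group as its local
ring at the vertex, so $A$ is factorial.

(iii) By flatness, ${\mathbb C}^*$ acts freely on an open set
$\Omega\subset\mathop{\rm Spec}A$ whose complement has codimension
$\geqslant 2$. Let $\varphi\in A$ be non-zero and homogeneous of
degree $e>0$. The action map
$$
\{\varphi=1\}\times{\mathbb C}^*\to\{\varphi\neq 0\}
$$
is \'etale, so $\{\varphi=1\}$ has canonical singularities. The chart
$\{\varphi\neq 0\}$ of $Y$ is the quotient of $\{\varphi=1\}$ by
$\mu_e$, which acts freely in codimension one. Hence $Y$ is log
terminal \cite[Proposition 5.20]{KM}.

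Since $A$ is Gorenstein, $\omega_A\cong A(\nu)$ for an integer $\nu$,
and $\nu<0$ because $A$ has rational singularities \cite{Wa}. The map
$\Omega\to\Omega/{\mathbb C}^*$ is a principal bundle over an open
subset of $Y$ whose complement has codimension $\geqslant 2$.
Contraction with the Euler vector field gives
${\cal O}_Y(K_Y)\cong{\cal O}_Y(\nu)$, so $-K_Y$ is ample. The same
principal bundle shows that $\mathop{\rm Cl}A$ is the quotient of
$\mathop{\rm Cl}Y$ by the class of ${\cal O}_Y(1)$.
Q.E.D.\vspace{0.1cm}

{\bf Proof of Theorem 0.5.} If $S$ is rational, let
$R={\mathbb C}[s_0,\dots,s_m]$ with the standard grading. Otherwise
replace $S$ by a Fano model and set
$$
R=\bigoplus_{i\geqslant 0}H^0(S,{\cal O}_S(-iK_S)).
$$
Over the smooth locus of $S$, the punctured cone $\mathop{\rm Spec}R$
is the principal ${\mathbb C}^*$-bundle associated with the canonical
bundle. The complement of this open set has codimension
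$\geqslant 2$. So the action is free in codimension one, and the
canonical class of $\mathop{\rm Spec}R$ is trivial. If $qK_S$ is
Cartier, then $\mathop{\rm Spec}R$ is a finite cover, \'etale in
codimension one, of the cone over $(S,-qK_S)$. That cone is log
terminal \cite[Lemma 3.1]{Ko13}, and hence so is
$\mathop{\rm Spec}R$. Thus in both cases $R$ is Gorenstein, has
rational singularities and satisfies the assumption of
Lemma 1.1(iii).

The elements of $K$ are the quotients of homogeneous elements of $R$
of equal degree. Choose a non-zero $\sigma\in R_e$, $e>0$, such that
$\sigma b\in R_e$ for every coefficient $b$ of every $f_j$. Let
$\delta_j$ be the weight of $g_j$. Introduce variables $\tilde z_i$
of degree $ew_i$ and set
$$
\tilde f_j=\sigma^{\delta_j}
f_j\left(\frac{\tilde z_1}{\sigma^{w_1}},\dots,
\frac{\tilde z_n}{\sigma^{w_n}}\right).
$$
A term $bz^{\beta}$ of weight $\delta<\delta_j$ becomes
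$b\sigma^{\delta_j-\delta}\tilde z^{\beta}$, and its new coefficient
lies in $R_+$. By (C1), the polynomial $\tilde f_j$ therefore belongs
to $R[\tilde z]$, is homogeneous, and is congruent to $g_j(\tilde z)$
modulo $R_+$. So Lemma 1.1 applies to
$A=R[\tilde z]/(\tilde f_1,\dots,\tilde f_c)$.

Invert in $A$ all non-zero homogeneous elements of $R$. The result is
a domain, and its part of degree zero is $K[z]/(f_1,\dots,f_c)$,
where $z_i=\tilde z_i/\sigma^{w_i}$. Hence $U$ is integral and has
the same function field as $Y=\mathop{\rm Proj}A$. The remaining
claims follow from Lemma 1.1(ii,iii). Q.E.D.\vspace{0.3cm}

{\bf 1.2. The normal form.} Let $x=(x_1,\dots,x_k)$. For every
$j=1,\dots,c$ and every monomial $x^{\alpha}$ of degree $d_j-1$ take
a new variable $y_{j,\alpha}$, and set
$$
G_j=\sum_{|\alpha|=d_j-1}y_{j,\alpha}x^{\alpha},\qquad
Z_k=\{G_1=\dots=G_c=0\}.
$$

{\bf Lemma 1.2.} {\it For $k\geqslant D+2$ the affine scheme $Z_k$ is
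a normal complete intersection of codimension $c$ with canonical
singularities. It is smooth outside the set $\{x=0\}$, which has
codimension $k-c$ in $Z_k$.}\vspace{0.1cm}

{\bf Proof.} Where $x_i\neq 0$, the equation $G_j=0$ can be solved
for the coefficient of $x_i^{d_j-1}$. The set $\{x=0\}$ has
codimension $k\geqslant c+2$ in the ambient space. So $Z_k$ is a
complete intersection, smooth in codimension one, and hence normal.

Blow up $\{x=0\}$. In the chart where the exceptional divisor is
$\{x_i=0\}$, the equations $G_j/x_i^{d_j-1}=0$ can again be solved
for the same variables. The strict transform of $Z_k$ is therefore
smooth and transversal to the exceptional divisor. By adjunction, the
discrepancy is
$$
k-1-\sum_j(d_j-1)\geqslant 0.
$$
Q.E.D.\vspace{0.1cm}

From now on $k=D+3$.\vspace{0.1cm}

{\bf Proposition 1.1.} {\it Under the assumptions of Theorem 0.1,
there is a $K$-linear change of the $N$ coordinates of weight one,
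with new coordinates
$$
x_1,\dots,x_k,\qquad y_{j,\alpha},\qquad u_0,\dots,u_q\quad
(q\geqslant 0),
$$
after which $F_j-G_j$ has degree at most $d_j-2$ in the variables $x$
for every $j$.}\vspace{0.1cm}

{\bf Proof} is given in \S 2.\vspace{0.1cm}

{\bf Proof of the claims (i) and (ii) of Theorem 0.1.} Let
$U\subset X$ be the affine chart $u_0=1$, with equations
$f_j=F_j|_{u_0=1}$. Give weight 2 to the variables $x_i$ and weight 1
to all other affine coordinates. Then $G_j$ has weight $2d_j-1$. Any
other monomial of $f_j$ is a product of at most $d_j$ variables, at
most $d_j-2$ of which are among the $x_i$. Its weight is at most
$2d_j-2$.

Thus $g_j=G_j$, and $Z$ is the product of $Z_k$ and an affine space.
By Lemma 1.2, $U$ is constant at infinity and $\mathop{\rm Sing}Z$
has codimension at least $k-c\geqslant 4$. Now apply Theorem 0.5.
Q.E.D.\vspace{0.3cm}

{\bf 1.3. Terminal models.} Let us prove the claim (iii). Here
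$K={\mathbb C}(s_1,\dots,s_m)$. Let $\sigma\in{\mathbb C}[s]$ be a
common denominator of the coefficients of the $f_j$. Replace $x$ by
$x/\sigma$ and multiply $f_j$ by $\sigma^{d_j-1}$. This preserves
$G_j$ and makes all coefficients polynomial in $s$.

For a large integer $w$, introduce new variables $t_{i,0},\dots,
t_{i,w}$, $i=1,\dots,k$, and substitute
$$
x_i=\psi_i=t_{i,1}\cdots t_{i,w}-t_{i,0}^w.
$$
Now give all variables, including the $s_i$, degree one. The
polynomial $G_j(\psi,y)$ is homogeneous of degree $(d_j-1)w+1$. All
other terms of the new equation have degree at most
$(d_j-2)w+\mathrm{const}$, with a constant independent of $w$. So for
large $w$ the leading forms of the new equations are the
$G_j(\psi,y)$. Let $T$ be the affine cone that they
define.\vspace{0.1cm}

{\bf Lemma 1.3.} {\it The cone $T$ is a complete intersection of
codimension $c$ with terminal singularities, and
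$\mathop{\rm codim}(\mathop{\rm Sing}T\subset T)\geqslant
4$.}\vspace{0.1cm}

{\bf Proof.} The map $\psi=(\psi_1,\dots,\psi_k)$ is flat. Its zero
fibre is a product of normal toric hypersurfaces, so it has rational
singularities. Up to a factor which is an affine space, $T$ is the
inverse image of $Z_k$ under $\psi\times\mathop{\rm id}$. Hence $T$
has codimension $c$, and by Lemma 1.2 and (E2) it has rational
singularities.

The same argument applies to the Cartier divisor
$T_0=T\cap\{\psi_k=0\}$, since $Z_k\cap\{x_k=0\}$ is the product of
$Z_{k-1}$ and an affine space. Solving for the variables $y$ as
before, we see that
$$
\mathop{\rm Sing}T\subset\{\psi=0\}\subset T_0,
$$
and $\{\psi=0\}$ has codimension $k-c\geqslant 4$ in $T$.

By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair
$(T,T_0)$ is purely log terminal. As $K_T+T_0$ is Cartier, the pair
is canonical. So an exceptional divisor over $T$ with centre in $T_0$
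has discrepancy $\geqslant 1$ with respect to $T$. The centre of any
other exceptional divisor meets the smooth locus. Thus $T$ is
terminal. Q.E.D.\vspace{0.1cm}

Homogenize the new equations with one more variable $s_0$. They
define an affine cone $\widehat Y$, with
$\widehat Y\cap\{s_0=0\}=T$, and a projective scheme $Y$. By
Lemma 1.1(i,ii) with $R={\mathbb C}[s_0]$, the coordinate ring of
$\widehat Y$ is a factorial complete intersection.

A normal Gorenstein variety is terminal near a Cartier divisor that
has terminal singularities \cite[Chapter VI, 5.2 and 5.3]{Na}.
Therefore $\widehat Y$ is terminal at the vertex, and hence
everywhere. So $Y$ is terminal and factorial, and
$\mathop{\rm Pic}Y={\mathbb Z}$. The sum of the degrees of its
equations is at most $Dw$, which is less than the number $k(w+1)$ of
the variables $t$. Thus $Y$ is a Fano variety.

Finally, where $t_{i,2}\cdots t_{i,w}\neq 0$ the equation
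$x_i=\psi_i$ can be solved for $t_{i,1}$. Hence the irreducible
variety $Y$ is birational to $V\times{\mathbb P}^{kw}$. This
completes the proof of Theorem 0.1, given Proposition 1.1.

\section{Coordinates on the generic fibre}

In Subsection 2.1 we find a suitable linear subspace of $X$ defined
over $K$, and in Subsection 2.2 we deduce Proposition 1.1. Cubics are
treated in Subsection 2.3.

We use the Tsen--Lang theorem \cite{La} in the following form. Over
the function field $K$ of an $m$-dimensional complex variety, forms
of positive degrees $e_1,\dots,e_r$ in more than $e_1^m+\dots+e_r^m$
variables have a non-trivial common zero.\vspace{0.3cm}

{\bf 2.1. Linear subspaces.} Let $\xi_1,\dots,\xi_h$ be the
coordinates of weights $l_1,\dots,l_h$, and set $F_j^0=F_j|_{\xi=0}$.
These are forms in $N$ variables. Let ${\cal P}_i$ be the space of
forms of degree $i$ in $x_1,\dots,x_k$, and set
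$$
n_0=\sum_j\dim{\cal P}_{d_j},\qquad n_1=\sum_j\dim{\cal P}_{d_j-1}.
$$
We have $\dim{\cal P}_i=\binom{k+i-1}{i}\leqslant 2^{k+i-2}$ and
$\sum_j2^{d_j}\leqslant 2^D$. Since $k=D+3$, this gives
$n_0\leqslant 2\cdot 4^D$ and $n_1\leqslant 4^D$. The assumption of
Theorem 0.1 therefore implies that
\begin{equation}\label{count}
N-h-n_1>D^mn_0.
\end{equation}

For a $k$-tuple $v=(v_1,\dots,v_k)$ of vectors in ${\mathbb A}^N$
write $v(x)=\sum x_iv_i$, and define the linear map
$$
L_v\colon{\mathbb A}^N\to\bigoplus_j{\cal P}_{d_j-1},\qquad
L_v(u)=\left((\partial_uF_j^0)(v(x))\right)_j,
$$
where $\partial_u$ is the derivative in the direction
$u$.\vspace{0.1cm}

{\bf Proposition 2.1.} {\it There is a tuple $v\in(K^N)^k$ such that
$L_v$ is surjective and}
\begin{equation}\label{contain}
F_j^0(v(x))\equiv 0,\qquad j=1,\dots,c.
\end{equation}

{\bf Proof.} Let $\Sigma\subset{\mathbb A}^{Nk}$ be the set of tuples
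that satisfy (\ref{contain}) and for which $L_v$ is not surjective.
It is a closed cone defined over $K$. We estimate its dimension over
$\overline K$.

For a non-zero linear functional $\theta$ on
$\bigoplus_j{\cal P}_{d_j-1}$, let $\Sigma_{\theta}$ be the cone of
tuples satisfying (\ref{contain}) and $\theta\circ L_v=0$. Then
$\Sigma$ is the union of the $\Sigma_{\theta}$, where
$[\theta]\in{\mathbb P}^{n_1-1}$. The function
$\dim\Sigma_{\theta}$ is upper semicontinuous, because the
$\Sigma_{\theta}$ are cones. It is invariant under the group $GL_k$
of linear substitutions in $x$. By Borel's fixed point theorem, it
attains its maximum at a point $[\theta]$ fixed by a Borel subgroup.

The representations ${\cal P}_i^*$ are irreducible and have distinct
highest weights. For a suitable Borel subgroup their highest weight
vectors are the evaluations at $x=(1,0,\dots,0)$. So we may assume
that
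$$
\theta(p_1,\dots,p_c)=\sum_j\lambda_jp_j(1,0,\dots,0),
$$
where the $\lambda_j$ are not all zero and all $F_j$ with
$\lambda_j\neq 0$ have the same degree $d$. Set
$P=\sum\lambda_jF_j$.

If $v\in\Sigma_{\theta}$, then $v_1$ lies in the cone
$B\subset{\mathbb A}^N$ on which all $F_j^0$ and all partial
derivatives of $P|_{\xi=0}$ vanish. Each of the $h$ forms
$(\partial P/\partial\xi_i)|_{\xi=0}$ is either zero or of positive
degree, since $d\neq l_i$. If they all vanish at a point $b\in B$,
then $(b,0)$ is a common zero of the $F_j$ at which $dP=0$. By
quasi-smoothness, $b=0$. Hence $\dim B\leqslant h$, and
$$
\dim\Sigma\leqslant N(k-1)+h+n_1-1.
$$

As $K$ is infinite, there is a $K$-linear subspace
$\Pi\subset{\mathbb A}^{Nk}$ of dimension $N-h-n_1$ that meets
$\Sigma$ only at the origin. The identities (\ref{contain}) amount to
$n_0$ homogeneous equations in $v$, of positive degrees at most $D$.
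By (\ref{count}) and the Tsen--Lang theorem, they have a non-zero
solution $v\in\Pi(K)$. It does not lie in $\Sigma$, so $L_v$ is
surjective. Q.E.D.\vspace{0.3cm}

{\bf 2.2. Proof of Proposition 1.1.} Take $v$ as in Proposition 2.1.
The vectors $v_i$ are linearly independent. Otherwise all forms in
the image of $L_v$ would be polynomials in fewer than $k$ linear
forms, contrary to surjectivity. Differentiating (\ref{contain}), we
get $v_i\in\ker L_v$. By (\ref{count}),
$$
\dim\ker L_v=N-n_1>n_0\geqslant k.
$$
Complete the $v_i$ to a basis of $\ker L_v$ by vectors
$e_0,\dots,e_q$. Choose vectors $e_{j,\alpha}\in K^N$ that $L_v$ maps
to the monomial $x^{\alpha}$ in the $j$-th summand. Together these
vectors form a basis of $K^N$. By Taylor's formula,
$$
F_j^0\Bigl(v(x)+\sum y_{i,\alpha}e_{i,\alpha}+\sum u_ie_i\Bigr)
=G_j+(\mbox{terms of degree}\geqslant 2\mbox{ in }y,u).
$$
The terms in brackets have degree at most $d_j-2$ in $x$. So do the
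terms of $F_j-F_j^0$, since each of them contains a variable of
weight $\geqslant 2$. Q.E.D.\vspace{0.3cm}

{\bf 2.3. Cubic hypersurfaces.} Let us prove Theorem 0.3. The cubic
$X$ has a $K$-point, since $n+2>3^m$. A non-singular cubic of
dimension $\geqslant 2$ with a rational point is unirational
\cite{Ko02}, so $X(K)$ is Zariski dense. The Gauss map of $X$ is
finite, hence generically \'etale onto its image. So we can choose a
$K$-point at which the second fundamental form is non-degenerate.
Placing it at $(1:0:\dots:0)$, write the equation of $X$ as
$$
F=x_0^2x_1+x_0F_2(x_1,\dots,x_{n+1})+F_3(x_1,\dots,x_{n+1}).
$$
Set $q_i=F_i|_{x_1=0}$. The quadratic form $q_2$ has rank $n$.

Our assumptions imply that $n>2^m$. Hence the non-singular quadric
$\{q_2=0\}\subset{\mathbb P}^{n-1}$ has a $K$-point, and its
$K$-points are dense. The form $q_3$ is not divisible by $q_2$.
Otherwise the hyperplane section $X\cap\{x_1=0\}$ would be reducible,
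contrary to the Lefschetz theorem. So there is a $K$-vector $e_2$
with $q_2(e_2)=0$ and $q_3(e_2)\neq 0$. Since $n\geqslant 3$, there
is a $K$-vector $e_3$, orthogonal to $e_2$, with $q_2(e_3)\neq 0$.

Take $e_2,e_3$ as the basis vectors with coordinates $x_2,x_3$. Then
$F$ contains neither $x_0x_2^2$ nor $x_0x_2x_3$, whereas $x_2^3$,
$x_0x_3^2$ and $x_0^2x_1$ occur in $F$. Rescaling first $F$, then
$x_0$ and then $x_1$, we make these three coefficients equal to 1.

In the chart $x_1=1$, give $x_0,x_2,x_3$ the weights $24,16,12$, and
the other coordinates weight 1. The three monomials above have weight
48. Every other monomial that occurs has weight at most 44. So the
component of highest weight is
$$
x_0^2+x_0x_3^2+x_2^3=
\left(x_0+\tfrac12x_3^2\right)^2+x_2^3-\tfrac14x_3^4.
$$
It defines the product of the Du Val singularity $E_6$ and an affine
space. The chart is therefore constant at infinity, and Theorem 0.5
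applies. Q.E.D.\vspace{0.1cm}

{\bf Remark 2.1.} For a fibration into cubic threefolds over
${\mathbb P}^1$, the model obtained is a hypersurface of degree $48e$
in ${\mathbb P}(1,1,e,12e,16e,24e)$, with $-K={\cal O}(5e+2)$. The
integer $e$ is the degree of the element $\sigma$ in the proof of
Theorem 0.5.

\section{Stable birational types}

In Subsections 3.1 and 3.2 we prove Theorem 0.2. The generic fibre is
made constant at infinity after multiplication by an affine space. In
Subsection 3.3 we prove Theorem 0.4.\vspace{0.3cm}

{\bf 3.1. Undetermined coefficients.} Let $s=(s_1,\dots,s_m)$ be
affine coordinates on ${\mathbb P}^m$, so that $K={\mathbb C}(s)$.
Write the equation of the divisor $V$ as $F(s;x,\xi)=0$, where
$x=(x_0,\dots,x_M)$, and set $A(s;x)=F(s;x,0)$. This is a general
form of degree $D$ in $x$, with coefficients of degree $\leqslant a$
in $s$.

Let $t=(t_1,\dots,t_m)$ be new variables, and let ${\cal T}_i$ be the
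space of polynomials of degree $\leqslant i$ in $t$. After
homogenization, its monomials $t^{\alpha}$ are indexed by the vectors
$\alpha\in{\mathbb Z}_{\geqslant 0}^{m+1}$ with $|\alpha|=i$. Fix
$b\geqslant ma$. For a tuple
$p=(p_0,\dots,p_M)\in{\cal T}_b^{M+1}$ write
$$
A(t;p(t))=\sum_{|\alpha|=a+Db}\Phi_{\alpha}(p)\,t^{\alpha}.
$$
The $\Phi_{\alpha}$ are forms of degree $D$, with complex
coefficients, in the coefficients $p_{j,\beta}$ of the polynomials
$p_j$.\vspace{0.1cm}

{\bf Proposition 3.1.} {\it For a general $A$, the forms
$\Phi_{\alpha}$ are a regular sequence and define a cone with
rational singularities.}\vspace{0.1cm}

{\bf Proof} is given in Subsection 3.2.\vspace{0.1cm}

{\bf Proof of Theorem 0.2.} Consider the affine $K$-scheme $U$ of
tuples $(p,\xi,Q_1,\dots,Q_m)$, where $\xi$ is a scalar and
$Q_i\in{\cal T}_{a+Db-1}$, that satisfy the following identity in
$t$:
\begin{equation}\label{ident}
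F(t;p(t),\xi)=\sum_{i=1}^m(t_i-s_i)Q_i(t).
\end{equation}
The right hand side is a $K$-linear function of $(Q_1,\dots,Q_m)$.
Its image consists of all polynomials of degree $\leqslant a+Db$ that
vanish at $t=s$. The $K$-linear map $p\mapsto p(s)$ is surjective.
Hence $U$ is isomorphic to the product of the affine cone
$\{F(s;x,\xi)=0\}$ over the generic fibre and an affine space. Its
function field is purely transcendental over ${\mathbb C}(V)$.

Give weight 2 to the coefficients of $p$, and weight 1 to $\xi$ and
to the coefficients of the $Q_i$. In the coefficient of $t^{\alpha}$
in (\ref{ident}), the component of highest weight is $\Phi_{\alpha}$.
By Proposition 3.1, the scheme $U$ is constant at infinity. Now apply
Theorem 0.5. Q.E.D.\vspace{0.3cm}

{\bf 3.2. Proof of Proposition 3.1.} The property in question is open
in any family of tuples of forms. Indeed, if one tuple is a regular
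sequence, then the family of cones is flat near the vertex of that
member, and we apply (E1) along the section of vertices. So it is
enough to find one suitable $A$.

Let $\Gamma$ be the set of
$\gamma\in{\mathbb Z}_{\geqslant 0}^{m+1}$ such that $|\gamma|=a$ and
all coordinates of $\gamma$, except at most one, are less than $D$.
It has at most $(m+1)D^m$ elements. We claim that every $\alpha$ with
$|\alpha|=a+Db$ can be written as
\begin{equation}\label{split}
\alpha=\gamma+D\beta,\qquad\gamma\in\Gamma,\quad
\beta\in{\mathbb Z}_{\geqslant 0}^{m+1},\quad|\beta|=b.
\end{equation}
Let $\alpha_i$ be the largest coordinate of $\alpha$. Then
$\alpha_i\geqslant a$, since $b\geqslant ma$. For $\nu\neq i$ let
$\gamma_{\nu}$ be the remainder of $\alpha_{\nu}$ modulo $D$, and set
$\gamma_i=a-\sum_{\nu\neq i}\gamma_{\nu}$. As $a\geqslant m(D-1)$, we
have $0\leqslant\gamma_i\leqslant\alpha_i$. Also
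$\gamma_i\equiv\alpha_i$ modulo $D$. This proves (\ref{split}).

By the assumption on $M$, we can choose
$\gamma^{(0)},\dots,\gamma^{(M)}\in\Gamma$ so that every element of
$\Gamma$ occurs at least $D+1$ times. Take
$$
A(t;x)=\sum_{j=0}^Mt^{\gamma^{(j)}}x_j^D.
$$
Assign to the variable $p_{j,\beta}$ the integer
$\omega_{j,\beta}=\|\gamma^{(j)}+D\beta\|^2$, where $\|\cdot\|$ is
the Euclidean norm. A monomial of $\Phi_{\alpha}$ has the form
$p_{j,\beta_1}\cdots p_{j,\beta_D}$ with
$\gamma^{(j)}+\sum_i\beta_i=\alpha$. The mean of the $D$ points
$\gamma^{(j)}+D\beta_i$ is then $\alpha$. By strict convexity,
$$
\sum_i\omega_{j,\beta_i}\geqslant D\|\alpha\|^2,
$$
with equality exactly when all these points equal $\alpha$.

It follows that the forms
$$
\tau^{-D\|\alpha\|^2}\Phi_{\alpha}
\left(\tau^{\omega_{j,\beta}}p_{j,\beta}\right)
$$
depend polynomially on $\tau$. For $\tau\neq 0$ they define a cone
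isomorphic to the original one. For $\tau=0$ they become
$$
\sum_{\gamma^{(j)}+D\beta=\alpha}p_{j,\beta}^D.
$$
These are Fermat forms in pairwise disjoint sets of variables, and by
(\ref{split}) each of them involves at least $D+1$ variables.

A Fermat cone of degree $D$ in $r\geqslant D+1$ variables is
canonical: the blow up of the vertex resolves it with discrepancy
$r-1-D$. A product of varieties with rational singularities has
rational singularities. So the required property holds for $\tau=0$,
and by openness for some $\tau\neq 0$. Q.E.D.\vspace{0.3cm}

{\bf 3.3. Unboundedness of the models.} Let us prove Theorem 0.4. Let
${\mathbb K}$ be the field of complex Puiseux series in $\tau$, and
let ${\mathbb Z}[{\rm SB}]$ be the free abelian group on the stable
birational classes of complex varieties. We use three known
facts.\vspace{0.1cm}

(a) There is a stable birational invariant
$\mathop{\rm Vol}\in{\mathbb Z}[{\rm SB}]$ of smooth proper
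${\mathbb K}$-varieties. For a strictly toroidal proper model it
equals $\sum_E(-1)^{\mathop{\rm codim}E}[E]$, where $E$ runs through
the strata of the special fibre; see \cite{NS} and
\cite[\S 2.2]{NO}.\vspace{0.1cm}

(b) For two smooth proper families over the same base, the points at
which the geometric fibres are stably birational form a countable
union of closed subsets \cite{NS}.\vspace{0.1cm}

(c) A very general complex hypersurface of degree $\geqslant 5$ and
positive dimension is not stably rational
\cite[Theorem 1.1]{Ho}.\vspace{0.1cm}

For an element of ${\mathbb Z}[{\rm SB}]$, let $\|\cdot\|_1$ be the
sum of the absolute values of its coefficients.

The $\varepsilon$-log canonical Fano varieties of dimension
$\leqslant n$ form a bounded family \cite{Bi}. Resolving
singularities and stratifying the base, we get a smooth projective
morphism ${\cal Y}\to B$ with connected fibres, where $B$ is of
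finite type, such that each of these varieties is birational to a
fibre.\vspace{0.1cm}

{\bf Lemma 3.1.} {\it There is a constant $C$ such that
$\|\mathop{\rm Vol}{\cal Y}_b\|_1\leqslant C$ for all
$b\in B({\mathbb K})$.}\vspace{0.1cm}

{\bf Proof.} By Noetherian induction, we may assume that $B$ is
irreducible and replace it by a dense open subset. By weak semistable
reduction \cite[Theorem 0.3]{AK}, there are a non-singular projective
variety $B'$, generically finite over $B$, and a projective model
${\cal Y}'\to B'$ of the pulled back family which is flat and
toroidal, has reduced fibres and has no horizontal boundary.

After shrinking $B$, every $b\in B({\mathbb K})$ lifts to a point of
$B'({\mathbb K})$ outside the boundary, over which the fibre is
smooth and birational to ${\cal Y}_b$. This point extends to the
valuation ring of ${\mathbb K}$. The pull back of ${\cal Y}'$ to that
ring is a strictly toroidal model. Its special fibre is a closed
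fibre of ${\cal Y}'\to B'$, so the number of its strata is bounded
independently of $b$. Now apply (a). Q.E.D.\vspace{0.1cm}

Let ${\cal U}$ be the space of non-singular divisors of bidegree
$(a,d)$. Assume that the divisors stably birational to a fibre of
${\cal Y}/B$ are not contained in a countable union of proper closed
subsets of ${\cal U}$. By (b), applied over ${\cal U}\times B$, some
closed set of stably birational pairs dominates ${\cal U}$. Since
${\mathbb K}$ is algebraically closed, every
$V\in{\cal U}({\mathbb K})$ lying over the generic point of
${\cal U}$ is then stably birational to some ${\cal Y}_b$. Hence
$\|\mathop{\rm Vol}V\|_1\leqslant C$.

Fix distinct numbers $c_1,\dots,c_{a-1}$, and let $V$ be given by
$$
H(s;x)\prod_{i=1}^{a-1}(s_1-c_is_0)=\tau G(s;x).
$$
Here $H$ is a very general complex form of bidegree $(1,d)$. The
coefficients of the form $G$ of bidegree $(a,d)$ lie in
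${\mathbb C}[[\tau]]$, are algebraically independent over
${\mathbb C}(\tau)$ and have general constant terms. Then $V$ lies
over the generic point of ${\cal U}$.

Where this model is not smooth over the valuation ring, it is locally
smooth over $\{uv=\tau\}$ or $\{uv=\tau w\}$. So it is strictly
toroidal. Its special fibre has $a$ rational components, namely
$\{H=0\}$ and $a-1$ copies of ${\mathbb P}^r$. The other strata are
the hypersurfaces $X_i=\{H(1,c_i;x)=0\}$. Thus
$$
\mathop{\rm Vol}V=a[\mbox{point}]-\sum_{i=1}^{a-1}[X_i].
$$
By (c), no $X_i$ is stably rational, so $2a-1\leqslant C$. This fails
for large $a$, which proves Theorem 0.4. Q.E.D.

\begin{thebibliography}{99}
{\small

\bibitem{AK} D. Abramovich and K. Karu, Weak semistable reduction in
characteristic 0. Invent. Math. {\bf 139} (2000).

\bibitem{AA} A. Aizenbud and N. Avni, Representation growth and
rational singularities of the moduli space of local systems. Invent.
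Math. {\bf 204} (2016).

\bibitem{Bi} C. Birkar, Singularities of linear systems and
boundedness of Fano varieties. Ann. of Math. {\bf 193} (2021).

\bibitem{CG} P. Cascini and Y. Gongyo, On the anti-canonical ring and
varieties of Fano type. Saitama Math. J. {\bf 30} (2013).

\bibitem{El} R. Elkik, Singularit\'es rationnelles et d\'eformations.
Invent. Math. {\bf 47} (1978).

\bibitem{SGA} A. Grothendieck, Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2).
North-Holland, 1968.

\bibitem{HMP} J. Harris, B. Mazur and R. Pandharipande, Hypersurfaces
of low degree. Duke Math. J. {\bf 95} (1998).

\bibitem{Ha} R. Hartshorne, Varieties of small codimension in
projective space. Bull. Amer. Math. Soc. {\bf 80} (1974).

\bibitem{Ho} J. Hotchkiss, The rationality problem for hypersurfaces
of degree at least five. arXiv:2610.10509.

\bibitem{KZ} D. Kazhdan and T. Ziegler, Properties of high rank
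subvarieties of affine spaces. Geom. Funct. Anal. {\bf 30} (2020).

\bibitem{Ko02} J. Koll\'ar, Unirationality of cubic hypersurfaces.
J. Inst. Math. Jussieu {\bf 1} (2002).

\bibitem{Ko13} J. Koll\'ar, Singularities of the minimal model
program. Cambridge University Press, 2013.

\bibitem{Ko17} J. Koll\'ar, Conic bundles that are not birational to
numerical Calabi--Yau pairs. \'Epijournal G\'eom. Alg\'ebrique
{\bf 1} (2017).

\bibitem{KM} J. Koll\'ar and S. Mori, Birational geometry of
algebraic varieties. Cambridge University Press, 1998.

\bibitem{Kr} I. Krylov, Rationally connected non-Fano type varieties.
Eur. J. Math. {\bf 4} (2018); arXiv:1406.3752.

\bibitem{La} S. Lang, On quasi algebraic closure. Ann. of Math.
{\bf 55} (1952).

\bibitem{Lin} J. Lin, Birational unboundedness of
${\mathbb Q}$-Fano threefolds. Int. Math. Res. Not. (2003).

\bibitem{Na} N. Nakayama, Zariski-decomposition and abundance. MSJ
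Memoirs {\bf 14}, 2004.

\bibitem{NO} J. Nicaise and J. C. Ottem, Tropical degenerations and
stable rationality. Duke Math. J. {\bf 171} (2022).

\bibitem{NS} J. Nicaise and E. Shinder, The motivic nearby fiber and
degeneration of stable rationality. Invent. Math. {\bf 217} (2019).

\bibitem{Ok} T. Okada, On the birational unboundedness of higher
dimensional ${\mathbb Q}$-Fano varieties. Math. Ann. {\bf 345}
(2009).

\bibitem{Ot} J. C. Ottem, Birational geometry of hypersurfaces in
products of projective spaces. Math. Z. {\bf 280} (2015).

\bibitem{Pi} H. Pinkham, Deformations of algebraic varieties with
$G_m$ action. Ast\'erisque {\bf 20}, 1974.

\bibitem{Pu15} A. V. Pukhlikov, Birationally rigid Fano fibre spaces.
II. Izv. Math. {\bf 79} (2015).

\bibitem{Pu19} A. V. Pukhlikov, Canonical and log canonical
thresholds of multiple projective spaces. arXiv preprint, June 2019.

\bibitem{Wa} K.-i. Watanabe, Rational singularities with
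$k^*$-action. In: Commutative algebra (Trento, 1981), Dekker, 1983.

}
\end{thebibliography}

\end{document}
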